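\documentclass[prd,preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Stability and Entropy of the Horizon String of a BTZ Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horizon of a BTZ black hole has been modeled by a string whose
fluctuations obey a Klein-Gordon equation and carry an area-law entropy.
The equilibrium assumed in that model does not solve its field equations.
In this paper, we study arbitrary covariant string theories, with or without
rotation of the black hole, and determine how the model can be repaired.
We classify the fluctuation operators of reflection-invariant actions.
We then prove that every causal theory of fixed order is unstable at a small
proper distance $y$ from the horizon, with a growth rate of at least $1/y$ to
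leading order, and that this rate is sharp. Once world-sheet causality is
relaxed, we construct covariant actions that are linearly stable and have
exactly the Klein-Gordon spectrum. The construction also gives stable
membranes around a Schwarzschild black hole, which answers a question of
Larsen and Lousto. Finally, we sum the entropy of the string oscillators
exactly. It obeys an area law whose coefficient is independent of mass and
spin, and the logarithmic term reported previously is absent.
\end{abstract}

\maketitle

\section{Introduction}

Any theory of quantum black holes has to account for the
Bekenstein-Hawking entropy \cite{BH},
\be
S_{BH}=\frac{A}{4G},
\ee
where $A$ is the area of the horizon (its length, in three spacetime
dimensions) and $G$ is Newton's constant. In the absence of a microscopic
theory, one can still ask which effective degrees of freedom might carry
an entropy of this form.

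Maggiore proposed that integrating out a thin layer around the horizon leaves
a dynamical membrane \cite{MAG}, which is a string in the case of the BTZ black
hole \cite{BTZ,MAGB}. General covariance is the only guide to its action. The
simplest term is the world-volume area, and further terms can be built from the
extrinsic curvature and its derivatives \cite{BUO}. Lousto placed such a
membrane at rest just outside a four-dimensional horizon, obtained a
Klein-Gordon equation for its fluctuations and found an area law \cite{LOU}.
Medved carried out this program for the static BTZ black hole \cite{MED}. For a
string at a proper distance $y$ from the horizon, he found an entropy of order
$A/y$, together with a correction $-\mu r_e\ln A$. Here $\mu$ is the
Klein-Gordon mass and $r_e$ is the radius of the string.

These calculations presuppose a stable equilibrium. Lousto assumed that
short-distance effects would supply one. In the BTZ geometry, the equilibrium
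condition imposed in \cite{MED} has no solution outside the horizon, as we
shall see. Larsen and Lousto searched for stable membranes among the actions
that are at most quadratic in the extrinsic curvature \cite{LL1,LL2}. They found
equilibria in the Schwarzschild background, all of them unstable. They left open
whether a ``no-hair'' theorem forbids stable membranes altogether, or whether
some other action would provide one. Related instabilities are known for
particles held near a horizon \cite{HT}, for self-gravitating shells
\cite{SHELL} and for gravitational boundaries \cite{MAN}. Each of these results
concerns a specified dynamics.

Our purpose is to treat all covariant theories at once. In the BTZ geometry,
the answer to the question of Larsen and Lousto turns on causality. Let $l$ be
the anti-de Sitter radius. If signals respect the light cone of the world
sheet, we prove that the largest proper growth rate of the fluctuations obeys
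\be
\gamma\;\geq\;\frac{1}{l\sinh(y/l)}-\frac{1}{l\cosh(y/l)}
-\frac{N\ln(4N)}{r_e},
\label{intro1}
\ee
where $N$ is the total order of the linearized equations in time derivatives.
Higher derivatives, additional world-sheet fields, dissipation and rotation of
the black hole are all allowed. If causality on the world sheet is not imposed,
stable covariant strings exist, and they realize the spectrum assumed in
\cite{MED}. Their oscillator entropy is
\be
S=c\,A-\ln\left(1-e^{-\mu A\cosh(y/l)}\right)+\Delta,
\qquad
c=\frac{1}{6y}-\frac{\mu}{2}+{\cal O}(y),
\label{intro2}
\ee
with $c$ known exactly and $\Delta$ exponentially small in $A/y$.

Two earlier ideas lie behind these results. The first is that a causal and
stable medium in infinite space satisfies
${\rm Im}\,\omega\leq|{\rm Im}\,q|$ at complex momentum $q$ \cite{HSSW}. We
show that the symmetries of the BTZ geometry force a violation of this
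inequality, and we extend the argument to a closed string, whose momenta are
discrete. The second is the expectation, based on fast scrambling, that the
dynamics of a stretched horizon is nonlocal \cite{SS}. Equation (\ref{intro1})
makes this a theorem for the membrane model.

We share two approximations with \cite{LOU,MED}. The string moves in a fixed
background, and its entropy is computed from the quadratic action. In
particular, our stable models are effective actions, and we make no claim about
their nonlinear stability.

Section II introduces the covariant theories and classifies their fluctuation
operators. Section III proves Eq.(\ref{intro1}). The stable models are
constructed in Section IV and quantized in Section V, and Section VI collects
our conclusions.

\section{Effective Actions and Field Equations}

We set $l=1$ from now on. The exterior of a non-extremal BTZ black hole, with
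horizon radii $0\leq r_-<r_+$, has the metric \cite{BTZ}
\be
ds^2=d\rho^2-\sinh^2\!\rho\,dT^2+\cosh^2\!\rho\,dX^2,
\qquad T=r_+t-r_-\phi,\quad X=r_+\phi-r_-t .
\label{metric}
\ee
Here $\phi$ has period $2\pi$, $\rho$ is the proper distance from the horizon
and $A=2\pi r_+$. We write $j=r_-/r_+$.

The string at equilibrium sweeps out the cylinder $\rho=y$. Let us define
$\tau$ and $\sigma$ on this cylinder by
\be
T\sinh y=\tau\cosh\eta-\sigma\sinh\eta,\qquad
X\cosh y=\sigma\cosh\eta-\tau\sinh\eta,
\label{frame}
\ee
where $\tanh\eta=j\tanh y$. The induced metric $h_{ij}$ is then
$-d\tau^2+d\sigma^2$. The circles of constant $t$ are those of constant $\tau$,
and $\sigma$ has period $L=2\pi r_e$, with
\be
r_e\cosh\eta=r_+\cosh y,\qquad r_e\sinh\eta=r_-\sinh y .
\label{re}
\ee
The extrinsic curvature $K^i{}_j$ has eigenvalues $k_1=\coth y$ and
$k_2=\tanh y$, along $\partial_T$ and $\partial_X$ respectively.

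The Nambu-Goto equation is $K\equiv k_1+k_2=0$. In static coordinates, with
$U=r^2-r_+^2$, this reads $U/r+U'/2=0$, which is the condition imposed in
\cite{MED}. It cannot hold, since $K=2\coth 2y>2$. A more general theory is
therefore needed.

We call a theory {\it covariant} if its field equations are local and every
isometry of AdS$_3$ connected to the identity maps local solutions to local
solutions. The unknowns are the embedding and, possibly, other world-sheet
fields. We assume that the cylinder is a solution, and that any other fields
are invariant under translations of $T$ and $X$ at equilibrium. By a
{\it covariant action} we mean one of the form
\be
I=\int d^2\xi\sqrt{-h}\;{\cal L}(K_{ij},\nabla_kK_{ij},\ldots)+\alpha\,{\cal V}.
\label{action}
\ee
Here ${\cal L}$ is a scalar that contains finitely many derivatives and is
smooth near the equilibrium, $\alpha$ is a constant, and ${\cal V}$ is the
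spacetime volume enclosed by the string. Nearby world sheets will be written as
$\rho=y+\psi(T,X)$.

Covariance alone supplies some solutions. In terms of
$u_\pm=e^{\pm T}\sinh\rho$ and $v_\pm=e^{\pm X}\cosh\rho$, the geometry
(\ref{metric}) is locally the quadric $v_+v_--u_+u_-=1$, with the metric
$du_+du_--dv_+dv_-$. The linear map
\be
u_-\rightarrow u_-+\varepsilon v_+,\qquad v_-\rightarrow v_-+\varepsilon u_+ ,
\ee
with $u_+$ and $v_+$ fixed, preserves the quadratic form and is thus an
isometry. It takes the cylinder $u_+u_-=\sinh^2y$ to the surface
\be
\sinh^2\!\rho-\sinh^2\!y=\varepsilon\, e^{T+X}\sinh\rho\cosh\rho ,
\ee
which is an exact local solution of every covariant theory. To first order in
$\varepsilon$, this gives $\psi=\varepsilon e^{T+X}/2$. The generator of the
map is an eigenvector of both translations, so the variation of any other field
has the same dependence on $T$ and $X$. Exchanging $u_+\leftrightarrow u_-$ or
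$v_+\leftrightarrow v_-$ in the construction, we obtain four {\it Killing
modes},
\be
\psi=e^{\pm T\pm X}.
\label{killing}
\ee
They are not periodic in $\phi$, but they do solve the linearized differential
equations, and so they constrain them.\footnote{For $r_-=0$, these are the
profiles familiar from gravitational shock waves \cite{SHS} and from pole
skipping \cite{PS}.}

Let us now show that there is no other constraint. Under a normal displacement
$\psi$ of any timelike surface in AdS$_3$, one has \cite{GUV}
\be
\delta\sqrt{-h}=\sqrt{-h}\,K\psi,\qquad
\delta K^i{}_j=-\nabla^i\nabla_j\psi+\left(\delta^i_j-K^i{}_kK^k{}_j\right)\psi .
\label{var}
\ee
Since $k_1\neq k_2$ on the cylinder, the principal curvatures and the unit
principal directions $e_1,e_2$ are smooth local functions of $K_{ij}$ for all
nearby surfaces. The scalars
\be
\chi_1=-\sinh^2\!y\,(k_1-\coth y),\qquad \chi_2=\cosh^2\!y\,(k_2-\tanh y)
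\ee
vanish at equilibrium, and Eq.(\ref{var}) gives
\be
\delta\chi_a=D_a\psi,\qquad D_1=1-\partial_T^2,\qquad D_2=1-\partial_X^2 .
\label{chi}
\ee
Moreover, the covariant operators $\hat e_1=\sinh y\;e_1^i\partial_i$ and
$\hat e_2=\cosh y\;e_2^i\partial_i$ reduce to $\partial_T$ and $\partial_X$ at
equilibrium.

Consider an action (\ref{action}) that does not depend on the time or space
orientation of the world sheet. Its quadratic part is
$-\frac12\int\sqrt{-h}\,\psi D\psi$, where
$D=D(\partial_T^2,\partial_X^2)$ is a real polynomial. Our first result is the
following.

\begin{quote}
{\it A real polynomial $D(\partial_T^2,\partial_X^2)$ is the fluctuation
operator of such an action if and only if $D(1,1)=0$.}
\end{quote}

The condition is necessary because $D$ annihilates the modes (\ref{killing}).
Conversely, if $D(1,1)=0$, a Taylor expansion in $D_1$ and $D_2$ gives
\be
D=a_1D_1+a_2D_2+\sum_{a\leq b}F_{ab}\,D_aD_b ,
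\label{taylor}
\ee
with constants $a_1,a_2$ and polynomials $F_{ab}(\partial_T^2,\partial_X^2)$.
The last sum is produced by
${\cal L}=-\frac12\sum\chi_aF_{ab}(\hat e_1^2,\hat e_2^2)\chi_b$, with any
ordering of the operators. Indeed, this Lagrangian is of second order in
$\psi$, so only Eq.(\ref{chi}) enters its quadratic part.

For the first two terms, we use the volume, the area and $\int\sqrt{-h}\,K$,
which are known to give second-order equations \cite{DRT}. By Eq.(\ref{var}),
their Euler-Lagrange expressions are $1$, $k_1+k_2$ and $2(k_1k_2+1)$. Hence any
combination $E=\alpha_0+\alpha_1(k_1+k_2)+\alpha_2k_1k_2$ comes from a covariant
action. We choose $\alpha_0$ so that $E=0$ on the cylinder, and then
\be
\delta E=-\frac{\alpha_1+\alpha_2\tanh y}{\sinh^2y}\,D_1\psi
+\frac{\alpha_1+\alpha_2\coth y}{\cosh^2y}\,D_2\psi .
\ee
The two coefficients can be assigned independently, because
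$\tanh y\neq\coth y$. This completes the proof.

As a first application, take $r_-=0$ and let $D$ be any second-order wave
operator. Up to normalization, we must have $D=-D_1+v^2D_2$. The modes
$e^{-i\nu T+im\phi}$ then obey
\be
\nu_m^2=v^2\left(1+\frac{m^2}{r_+^2}\right)-1 .
\label{second}
\ee
A Nambu-Goto string supported by the volume term has $v=\tanh y$, which is the
speed of light on the world sheet. Its $m=0$ mode grows. To avoid growth one
needs $v\geq1$, which exceeds the local speed of light by a factor of at least
$\coth y$.\footnote{Signals with $v=1$ also appear when gravity is confined by a
Dirichlet wall \cite{MR}.}

Even these superluminal strings fail to give an entropy of order $A/y$. At the
Hawking temperature, a mode contributes $s(2\pi\nu_m)$, where
$s(x)=x/(e^x-1)-\ln(1-e^{-x})$ is decreasing and has integral $\pi^2/3$. For
$v\geq 1$ we have $\nu_m\geq|m|/r_+$. The modes with $m\neq0$ therefore
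contribute at most $A/6$ in total, however small $y$ may be.

\section{Causality and Stability}

We now return to a general covariant theory, which need not derive from an
action, and allow any $r_-<r_+$. After gauge fixing, the linearized equations
form a square system with constant coefficients. Let $P(z,p)$ be the
determinant of its symbol on the functions $e^{z\tau+p\sigma}$.

We call the theory {\it causal} if $P$ can be normalized as
$P=z^N+({\rm lower\ powers\ of\ }z)$, and if there is a constant $C$ such that
the roots $z_1(p),\ldots,z_N(p)$ obey
\be
{\rm Re}\,z_i(p)\leq C+|{\rm Re}\,p|\qquad\hbox{for all complex }p .
\label{causal}
\ee
This is the standard condition for $P$ to have a retarded Green function
supported in the light cone $\tau\geq|\sigma|$ \cite{HOR}. We assume nothing
about the size of $C$, or about how the coefficients of $P$ depend on $y$ and
$r_\pm$. The physical modes are periodic, and their largest growth rate is
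\be
\gamma=\sup\left\{{\rm Re}\,z_i(im/r_e):\;m\in\mathbb{Z},\;1\leq i\leq N\right\}.
\ee

By Eq.(\ref{frame}), the Killing mode $e^{T+X}$ equals $e^{z_*\tau+p_*\sigma}$,
with
\be
z_*=\frac{\cosh\eta}{\sinh y}-\frac{\sinh\eta}{\cosh y},\qquad
p_*=\frac{\cosh\eta}{\cosh y}-\frac{\sinh\eta}{\sinh y}>0 .
\ee
Hence $P(z_*,p_*)=0$ in every covariant theory. This mode grows faster in time
than in space, by the amount
\be
\gamma_*\equiv z_*-p_*=e^{\eta}\left(\frac{1}{\sinh y}-\frac{1}{\cosh y}\right)
=\frac1y+{\cal O}(1).
\ee
On an infinite string, the inequality of \cite{HSSW} would already imply an
instability. On a closed string, an unstable band might lie between the allowed
momenta. The next result limits this possibility.

\begin{quote}
{\it Every causal covariant theory satisfies}
\be
\gamma\geq\gamma_*-\frac{N\ln(4N)}{r_e}.
\label{nogo}
\ee
\end{quote}

The proof uses two classical facts about an entire function $f$ of exponential
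type at most $u$ that satisfies $|f|\leq M$ on the real axis. These are
Bernstein's inequality, $|f'|\leq uM$ on the real axis, and the
Phragm\'en-Lindel\"of bound, $|f(q)|\leq Me^{u|{\rm Im}\,q|}$ \cite{BOAS}.

For $u>0$, let us define
\be
f_u(q)=\sum_{i=1}^N e^{u z_i(iq)} .
\ee
This is the trace of the exponential of $u$ times the companion matrix of $P$.
The entries of that matrix are polynomials in $q$, so $f_u$ is entire.
Equation (\ref{causal}) gives $|f_u(q)|\leq Ne^{uC}e^{u|{\rm Im}\,q|}$. Thus
$f_u$ has type at most $u$, and its supremum $M_u$ on the real axis is finite.

At the allowed momenta $q=m/r_e$ we have $|f_u|\leq Ne^{u\gamma}$, and every
real $q$ lies within $1/2r_e$ of such a point. Bernstein's inequality then gives
\be
M_u\leq Ne^{u\gamma}+\frac{u}{2r_e}M_u .
\ee
It follows that $M_u\leq2Ne^{u\gamma}$ whenever $u\leq r_e$. The constant $C$
has dropped out. Applying the Phragm\'en-Lindel\"of bound at $q=-ip_*$, we find
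\be
\Big|\sum_{i=1}^N e^{uz_i(p_*)}\Big|\leq2N\,e^{u(\gamma+p_*)},
\qquad 0<u\leq r_e .
\label{sum}
\ee

It remains to exclude cancellations in this sum, which we do with an elementary
power-sum estimate of Tur\'an's type \cite{TUR}. Set
\be
\zeta_i=e^{r_ez_i(p_*)/N},\qquad R=e^{r_e(\gamma+p_*)/N},\qquad
\Pi_n=\sum_i\zeta_i^n .
\ee
Equation (\ref{sum}) with $u=nr_e/N$ gives $|\Pi_n|\leq2NR^n\leq(2NR)^n$ for
$n=1,\ldots,N$. The elementary symmetric functions $E_n$ of the $\zeta_i$ obey
Newton's identities, $nE_n=\sum_{k=1}^n(-1)^{k-1}E_{n-k}\Pi_k$, with $E_0=1$.
By induction, $|E_n|\leq(2NR)^n$. Each $\zeta_i$ is a root of
$\sum_{n=0}^N(-1)^nE_n\zeta^{N-n}$, and a root with $|\zeta|\geq4NR$ would
require
\be
1\leq\sum_{n=1}^N\frac{|E_n|}{|\zeta|^{n}}\leq\sum_{n=1}^N2^{-n}<1 .
\ee
Hence $|\zeta_i|<4NR$ for all $i$. One of the $\zeta_i$ is $e^{r_ez_*/N}$, and
taking its logarithm proves Eq.(\ref{nogo}). Since $\eta\geq0$,
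Eq.(\ref{intro1}) follows.

The term $\gamma_*$ is sharp. For $r_-=0$, consider
\be
P=\left[(z-\gamma_*)^2-p^2\right]\left[(z+\gamma_*)^2-p^2\right].
\ee
This polynomial is even in $z$ and in $p$, and it vanishes at $(z_*,p_*)$. By
Section II, it comes from a covariant action. Its roots are
$z=\pm\gamma_*\pm p$, so it is causal and has $\gamma=\gamma_*$ exactly.

For fixed $N$ and $y\ll1,r_+$, the bound (\ref{nogo}) is close to $1/y$. After
the redshift to infinity, this rate is the surface gravity of the black hole. A
causal string can escape the instability only if
\be
N\ln(4N)\geq\gamma_*r_e\simeq\frac{A}{2\pi y} .
\ee
That is, the order of its equations must grow almost in proportion to the area
in cutoff units. No single effective action has this property for black holes
of all sizes. In particular, no causal theory of fixed order has the oscillator
spectrum on which the partition function of \cite{MED} is based.

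\section{A Stable Horizon String}

The classification of Section II also shows how the Klein-Gordon spectrum can
be recovered. Take $r_-=0$, and suppose that the fluctuation operator is of
second order in time,
\be
D=Z(\partial_X^2)\,\partial_T^2+V(\partial_X^2),
\ee
with $Z$ nonzero on the periodic modes. Suppose also that its frequencies are
those of a Klein-Gordon field with $\mu^2\geq0$. Polynomials that agree at
infinitely many points are equal, so $D=Z\sinh^2\!y\,(-\Box+\mu^2)$, where
$\Box=-\partial_\tau^2+\partial_\sigma^2$. The condition $D(1,1)=0$ becomes
\be
Z(1)\left[\mu^2+\frac{1}{\sinh^2y\,\cosh^2y}\right]=0 .
\ee
Therefore $Z(1)=0$, and the kinetic term must contain the factor
\be
D_2=\frac{1}{r_+^2}\left(r_+^2-\partial_\phi^2\right).
\ee
This is the Dray-'t Hooft operator, which determines how a shock wave shifts
the BTZ horizon \cite{DTH,SHS}. Here it has been forced on us by covariance and
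stability alone.

This observation suggests that the Klein-Gordon field should be a curvature of
the string. Given a covariant scalar $\chi$ that vanishes at equilibrium, let us
consider
\be
I=-\frac{\lambda}{2}\int d^2\xi\sqrt{-h}
\left(h^{ij}\partial_i\chi\,\partial_j\chi+\mu^2\chi^2\right),
\qquad\lambda>0,\quad\mu>0 .
\label{model}
\ee
The action is quadratic in $\chi$, so the cylinder is an exact solution. If
$\delta\chi=Q\psi$, the quadratic action follows by putting $\chi=Q\psi$ and
using the equilibrium metric. We need $Q$ to be invertible on periodic functions
and free of time derivatives.

For the static black hole, a polynomial in the extrinsic curvature will do. With
$a=\coth y$, let
\be
\chi=\frac12\left(K^i{}_j-a\,\delta^i_j\right)\left(K^j{}_i-a\,\delta^j_i\right)
-\frac12\left(a-a^{-1}\right)^2 .
\label{poly}
\ee
The matrix $K^i{}_j-a\delta^i_j$ annihilates the timelike direction at
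equilibrium. Hence $\delta\chi=(a^{-1}-a)\,\delta k_2$, or
\be
Q=-\frac{D_2}{\sinh y\,\cosh^3y}.
\ee
Its eigenvalues $Q_m$ are proportional to $1+m^2/r_+^2$ and never vanish.

For the rotating black hole, $\partial_X$ has a component along $\partial_t$,
and we must work instead with
${\cal D}=\partial_X-j\partial_T=r_+^{-1}\partial_\phi$. Let
\be
Q=\left[{\cal D}^2-(1+j)^2\right]\left[{\cal D}^2-(1-j)^2\right].
\ee
This operator annihilates all four Killing modes. Dividing it by $D_1$ and
$D_2$ leaves a remainder of the form
$c_0+c_1\partial_T+c_2\partial_X+c_3\partial_T\partial_X$, which must vanish at
the four points $(\pm1,\pm1)$ and is therefore zero. Thus $Q=F_1D_1+F_2D_2$ for
some real polynomials $F_a(\partial_T,\partial_X)$. Fixing the signs of $e_1$
and $e_2$ by the orientations of the world sheet, we may take
\be
\chi=F_1(\hat e_1,\hat e_2)\,\chi_1+F_2(\hat e_1,\hat e_2)\,\chi_2 .
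\ee
Then $\delta\chi=Q\psi$ by Eq.(\ref{chi}), and
\be
Q_m=\left[\frac{m^2}{r_+^2}+(1+j)^2\right]\left[\frac{m^2}{r_+^2}+(1-j)^2\right]>0 .
\ee

In either case, the expansion $\psi=\sum_m\psi_m(\tau)e^{iq_m\sigma}$ gives the
quadratic action
\be
I_2=\frac{\lambda L}{2}\sum_mQ_m^2\int d\tau
\left(|\dot\psi_m|^2-\omega_m^2|\psi_m|^2\right),
\qquad q_m=\frac{m}{r_e},\quad\omega_m^2=\mu^2+q_m^2 .
\label{osc}
\ee
We have thus established the following.

\begin{quote}
{\it For every non-extremal BTZ black hole and all $y,\mu>0$, there is a
covariant action with an equilibrium at $\rho=y$ whose fluctuations have
positive energy and exactly the Klein-Gordon spectrum of mass $\mu$.}
\end{quote}

The couplings depend on the black hole only through $j$. In particular, the
single action defined by Eqs.(\ref{model},\ref{poly}) holds the string at the
same distance $y$ from every static BTZ horizon. There is no conflict with
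Section III. The curvature $\chi$ propagates causally, but the position
$\psi=Q^{-1}\chi$ responds at once along the string, over a proper distance of
order $l$ in the static case.

Let us note that the construction does not require three dimensions. In the
Schwarzschild geometry, with $U=1-2M/r$, a static sphere has the principal
curvature $k_1=M/(r^2\sqrt U)$ in the time direction and $k_2=\sqrt U/r$ in both
angular directions. Let $a$ and $w$ be their values at $r=r_e$. We use the
three-dimensional version of Eq.(\ref{model}), with
\be
\chi=\frac12\left(K^i{}_j-a\,\delta^i_j\right)\left(K^j{}_i-a\,\delta^j_i\right)
-(a-w)^2 .
\ee
A normal displacement gives
$\delta K^i{}_j=-\nabla^i\nabla_j\psi+\psi\sqrt U\,\partial_rK^i{}_j$, and only
the angular trace enters $\delta\chi$. On spherical harmonics of degree $\ell$,
we find
\be
Q_\ell=\frac{r_e-3M}{r_e^4\sqrt{U(r_e)}}
\left[\ell(\ell+1)-2+\frac{6M}{r_e}\right].
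\ee
For any $r_e>2M$ other than $3M$, no $Q_\ell$ vanishes. The quadratic action is
again a sum of positive oscillators, now with the proper frequencies
$\omega_\ell^2=\mu^2+\ell(\ell+1)/r_e^2$ that were used in \cite{LOU}. At the
horizon, the bracket becomes the Dray-'t Hooft eigenvalue $\ell^2+\ell+1$.

This membrane couples only to the metric, and its Lagrangian is a polynomial in
$K_{ij}$ and $\nabla_kK_{ij}$, of the kind allowed in \cite{BUO}. The no-hair
theorem contemplated in \cite{LL2} is therefore false for covariant test
membranes, unless a further hypothesis such as causality is added.

\section{Quantization and Thermodynamics}

We can now quantize about a stable equilibrium. The factors $\lambda LQ_m^2$ in
Eq.(\ref{osc}) are the masses of the oscillators and do not affect their energy
levels. The Hawking temperature corresponds to an imaginary period $2\pi$ along
the horizon generator, which on the world sheet is
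$\partial_T=\sinh y\,(\cosh\eta\,\partial_\tau+\sinh\eta\,\partial_\sigma)$.
Omitting the zero-point energy, we have
\be
\ln{\cal Z}=\Phi(b\cosh\eta,\,b\sinh\eta,\,L),\qquad b=2\pi\sinh y,
\ee
where
\be
\Phi(b_1,b_2,L)=-\sum_{m\in\mathbb{Z}}\ln\left(1-e^{-b_1\omega_m+b_2q_m}\right),
\qquad q_m=\frac{2\pi m}{L}.
\ee
The entropy is $S=(1-b\,\partial_b)\ln{\cal Z}$, at fixed $\eta$, $L$ and $\mu$.
If $n_m$ are the thermal occupation numbers, the variance of the position is
\be
\langle\psi^2\rangle=\frac{1}{\lambda L}\sum_m\frac{n_m+1/2}{Q_m^2\,\omega_m}.
\ee
This sum converges, so a large $\lambda$ keeps the fluctuations much smaller
than $y$ without changing $S$.

To evaluate $\Phi$, we use the standard exchange of cycles for a massive field
on a torus \cite{SI}, which we derive here with rotation included. We need the
integral
\be
\int_{-\infty}^{\infty}dq\;e^{-u\sqrt{\mu^2+q^2}+ixq}
=\frac{2\mu u\,{\rm K}_1\!\left(\mu\sqrt{u^2+x^2}\right)}{\sqrt{u^2+x^2}},
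\qquad|{\rm Im}\,x|<u,
\ee
where ${\rm K}_n$ denotes a modified Bessel function. Expanding the logarithm
and applying Poisson summation in $m$, we obtain, for $b_1>|b_2|$,
\be
\Phi(b_1,b_2,L)=\frac{\mu Lb_1}{2\pi}\sum_{n\neq0}\;\sum_{w\in\mathbb{Z}}
\frac{{\rm K}_1(\mu d_{nw})}{d_{nw}},\qquad
d_{nw}^2=n^2b_1^2+(wL-inb_2)^2 .
\label{double}
\ee
The double sum converges absolutely, since
${\rm Re}\,d_{nw}^2=n^2(b_1^2-b_2^2)+w^2L^2$.

Next, let us put $b_1=b\cosh\eta$ and $b_2=b\sinh\eta$, and define
\be
L_1=L\cosh\eta=A\cosh y,\qquad L_2=L\sinh\eta=2\pi r_-\sinh y,
\ee
where Eq.(\ref{re}) has been used. Then $Lb_1=bL_1$ and
$d_{nw}^2=w^2L_1^2+(nb-iwL_2)^2$. Hence the terms with $w\neq0$, summed over all
$n$, are just Eq.(\ref{double}) for $\Phi(L_1,L_2,b)$. The terms with $n=0$,
which we add and subtract to complete this sum, are linear in $b$. Separating
the terms with $w=0$, we arrive at
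\be
\ln{\cal Z}=\frac{\mu L_1}{\pi}\sum_{n=1}^\infty\frac{{\rm K}_1(n\mu b)}{n}
-\sum_{n\in\mathbb{Z}}\ln\left(1-e^{-x_n}\right)+b\,{\cal E}_0,
\ee
where ${\cal E}_0$ does not depend on $b$ and
\be
x_n=L_1\sqrt{\mu^2+(2\pi n/b)^2}-\frac{2\pi nL_2}{b}.
\ee

The operator $1-b\,\partial_b$ removes ${\cal E}_0$ and leaves the $n=0$
logarithm unchanged. With ${\rm K}_1(x)-x{\rm K}_1'(x)=x{\rm K}_2(x)$, the
entropy is exactly
\be
S=c\,A-\ln\left(1-e^{-\mu A\cosh y}\right)+\Delta,
\label{entropy}
\ee
\be
c=\mu^2\sinh2y\,\sum_{n=1}^\infty{\rm K}_2(2\pi n\mu\sinh y),
\qquad
\Delta=\sum_{n\neq0}\left[\frac{b\,\partial_bx_n}{e^{x_n}-1}
-\ln\left(1-e^{-x_n}\right)\right].
\ee
To bound $\Delta$, let $x_*=2\pi(r_+\coth y-r_-)$, which is close to $A/y$ for
small $y$. We have $x_n\geq|n|x_*$ and
$|b\,\partial_bx_n|\leq2\pi|n|(r_+\coth y+r_-)\leq e^{2y}|n|x_*$. Therefore
\be
|\Delta|\leq2\sum_{n=1}^\infty\frac{1+e^{2y}nx_*}{e^{nx_*}-1}
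={\cal O}\left(x_*e^{-x_*}\right).
\ee

Let us first discuss the area term. Its coefficient does not depend on $r_+$ or
$r_-$. The Mellin transform of $\sum_n{\rm K}_2(nx)$ is
$2^{s-2}\Gamma(s/2-1)\Gamma(s/2+1)\zeta(s)$, and its poles at $s=2,1,0$ give
\be
\sum_{n=1}^\infty{\rm K}_2(nx)=\frac{\pi^2}{3x^2}-\frac{\pi}{2x}+\frac14+{\cal O}(x^2).
\ee
Consequently,
\be
c=\cosh y\left[\frac{1}{6\sinh y}-\frac{\mu}{2}+\frac{\mu^2\sinh y}{2}
+{\cal O}\left(\mu^4\sinh^3y\right)\right],
\ee
which proves Eq.(\ref{intro2}). The leading entropy is $A/6y$ for any mass and
spin. It would equal $A/4G$ for $y=2G/3$, but nothing in the effective theory
selects this value. As in \cite{LOU,MED}, the term can be read as a
renormalization of $1/G$ \cite{SU}.

We turn next to the logarithm. For the mass $\mu^2=3$ used in \cite{MED}, the
second term of Eq.(\ref{entropy}) decays like $e^{-\sqrt3A}$, and no term of the
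form $\mu r_e\ln A$ is present. That term arose when the sum over $m$ was
replaced by an integral over $x=b\,\omega_m$ without the Jacobian factor
$x/\sqrt{x^2-b^2\mu^2}$. A true logarithm appears only when $\mu A\ll1$, where
the zero mode contributes $-\ln(\mu A)$, with coefficient $-1$. In neither regime
do the string oscillators produce the correction $-\frac32\ln A$ obtained from
state counting \cite{CAR}.

\section{Conclusion}

We have examined whether a string can rest at the stretched horizon of a BTZ
black hole and carry its entropy. The local isometries of the geometry impose
four exponential solutions on every covariant theory. For reflection-invariant
actions, this is the only restriction on the fluctuation operator. Together
with causality, it implies an instability at the rate of the surface gravity,
unless the order of the equations grows with the area. Without world-sheet
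causality, stable covariant strings exist for every non-extremal mass and spin.
They have the Klein-Gordon spectrum postulated in \cite{MED}, and their
oscillator entropy is the exact expression (\ref{entropy}). The area law of the
horizon string is thereby placed on a consistent footing and extended to
rotating black holes, while the logarithmic term of \cite{MED} is removed.

Some questions remain open. The proof of Eq.(\ref{nogo}) uses the local
homogeneity of the BTZ geometry, and we have no counterpart of it for the
Schwarzschild black hole. Our rotating models have couplings that depend on
$r_-/r_+$. Finally, we have neglected the gravitational field of the string. It
would be interesting to learn whether integrating out the near-horizon metric,
as Maggiore proposed, generates the shock-wave operator that stability
requires.

\end{document}
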